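\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\si}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\da}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ta}{\theta}
\newcommand{\Ta}{\Theta}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eval}{\mathrm{eval}}

\begin{document}

\title[The optimal extended Fatou--Shishikura inequality]
{The optimal form of the extended Fatou--Shishikura inequality and
wandering branch points of arbitrary valence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a polynomial of degree $d$, Blokh, Childers, Levin, Oversteegen and
Schleicher bounded by $d-1$ a count of non-repelling cycles, repelling
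cycles without periodic rays, and wandering branch continua. They expected
the bound to be sharp. We determine all values that the terms of this
count can take together. The bound is attained for every distribution of
the terms except in one situation, where the optimal bound is $d-2$.

In particular, a dendrite Julia set of degree $d$ can have wandering
non-precritical branch points of valences $v_1,\dots,v_m$ in distinct
grand orbits if and only if
\[
\sum_{i=1}^m (v_i-2)\le d-2 .
\]
\end{abstract}

\maketitle

\section{Introduction}

A polynomial of degree $d$ has only $d-1$ critical points, and many
features of its dynamics cannot occur unless critical points are set aside
for them. For non-repelling cycles this is the Fatou--Shishikura inequality
\cite{Sh}. Blokh, Childers, Levin, Oversteegen and Schleicher \cite{BCLOS}
added to the count the repelling cycles without periodic rays and the
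wandering branch continua. Pointing to the case of one wandering branch
point in degree three, they expressed the belief that their inequality is
sharp in general. We replace the inequality by a necessary and sufficient
condition, which shows the following.

\begin{itemize}
\item In every degree there are wandering branch points with any valences
that the inequality permits.
\item Wandering branch continua can be combined with cycles of both kinds
and distributed among the components of the Julia set as one wishes. The
number of escaping critical points can be prescribed too.
\item There is exactly one situation in which the bound $d-1$ is not
attained, and there the optimal bound is $d-2$.
\end{itemize}

Let $P$ be a polynomial of degree $d\ge2$ with Julia set $J_P$ and filled
Julia set $K_P$. We follow the terminology of \cite{BCLOS}. A continuum
$Q\subset J_P$, possibly a point, is \emph{wandering} if its forward images
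are pairwise disjoint. The number of external rays with limit sets in
$P^n(Q)$ is then finite and the same for all large $n$. It is the
\emph{eventual valence} $\eval(Q)$, and $Q$ is an \emph{eventual branch
continuum} if $\eval(Q)\ge3$. A \emph{wandering collection} is a finite
family of eventual branch continua all of whose images are pairwise
disjoint. We take each member to be either a subset of a periodic component
of $J_P$ or a wandering component of $J_P$. We use the following notation.

\medskip
\begin{tabular}{lp{0.76\textwidth}}
$N_{FC}$ & the number of cycles of bounded Fatou domains plus the number of
Cremer cycles;\\
$N_{irr}$ & the number of repelling cycles at which no periodic ray lands;\\
$N_{co}$ & the number of cycles of components of $J_P$ containing wandering
eventual branch continua;\\
$n_{per}$ & the number of critical points in periodic components of $K_P$;\\
$n_{wan}$ & the number of critical points in wandering components;\\
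$n_{esc}$ & the number of escaping critical points.
\end{tabular}
\medskip

The main theorem of \cite{BCLOS} contains the following statement.

\begin{thm}[{\cite[Theorem 1.2]{BCLOS}}]\label{known}
Let a wandering collection consist of continua $Q_i$ in periodic components
of $J_P$ and of wandering components $Q'_j$. Set $\chi=1$ if there is at
least one $Q'_j$, and $\chi=0$ otherwise. Then
\begin{align}
N_{FC}+N_{co}+\sum_i(\eval(Q_i)-2)&\le n_{per},\label{I}\\
N_{irr}+\chi+\sum_j(\eval(Q'_j)-2)&\le \chi\, n_{wan}+n_{esc}.\label{II}
\end{align}
Hence the sum of the two left-hand sides is at most $d-1$.
\end{thm}

A \emph{list} is a finite sequence $V=(v_1,\dots,v_m)$ of integers
$v_i\ge3$. Its \emph{weight} is
\[
\|V\|=1+\sum_{i=1}^m(v_i-2)\quad\text{if } m\ge1,\qquad \|\emptyset\|=0 .
\]
A \emph{pattern} consists of integers $a,b,e,k\ge0$, non-empty lists
$V_1,\dots,V_k$, and a possibly empty list $V'$. We say that $P$
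\emph{realizes} the pattern if:
\begin{itemize}
\item $N_{FC}=a$, $N_{irr}=b$, $N_{co}=k$, and $P$ has exactly $e$ escaping
critical points counted with multiplicity;
\item $P$ has a wandering collection in which $V_s$ lists the eventual
valences of the members lying in the $s$-th of the $k$ cycles of
components, and $V'$ lists those of the members that are wandering
components.
\end{itemize}

\begin{thm}[Main Theorem]\label{main}
A pattern is realized by a polynomial of degree $d\ge2$ if and only if the
following conditions hold:
\begin{enumerate}
\item[(i)] $a+\sum_{s=1}^k\|V_s\|\le d-1-e$;
\item[(ii)] $b\le e$;
\item[(iii)] $a+b+\sum_{s=1}^k\|V_s\|+\|V'\|\le d-1$;
\item[(iv)] if $e=0$, then $k\le1$ and $V'$ is empty.
\end{enumerate}
\end{thm}

Eliminating $e$, we get the best possible form of the inequality.

\begin{cor}\label{optimal}
Set $\lambda=1$ if $N_{co}\ge2$ and $N_{irr}=\chi=0$, and $\lambda=0$
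otherwise. Then every wandering collection satisfies
\[
N_{FC}+N_{irr}+N_{co}+\chi+\sum_Q(\eval(Q)-2)\le d-1-\lambda .
\]
Conversely, any $a,b,V_1,\dots,V_k,V'$ for which the corresponding values
satisfy this inequality are realized in degree $d$ for a suitable $e$.
\end{cor}

When $J_P$ is a dendrite, the valence of a point $z$ is the number of rays
landing at $z$, or equivalently the number of components of
$J_P\setminus\{z\}$.

\begin{thm}\label{dendrite}
Let $m\ge1$ and $v_1,\dots,v_m\ge3$. There is a polynomial of degree $d$
whose Julia set is a dendrite with wandering non-precritical points of
valences $v_1,\dots,v_m$ in distinct grand orbits if and only if
$\sum(v_i-2)\le d-2$. In particular, valence $d$ occurs in every degree
$d\ge3$.
\end{thm}

Some remarks place these results among earlier work.

\begin{enumerate}
\item The necessity of (i)--(iv), and with it the term $\lambda$, is an
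easy consequence of Theorem~\ref{known}. The work lies in the sufficiency,
which shows that there is no further restriction. We do not prescribe the
types of the non-repelling cycles, and we prove that our continua are
points only in Theorem~\ref{dendrite}.

\item Thurston \cite{Th} proved that quadratic laminations have no
wandering triangles. Kiwi \cite{Ki02} bounded the valence by $d$, Blokh and
Levin \cite{BL} proved that $\sum(v_i-2)\le d-2$, and Childers \cite{Ch}
related this sum to recurrent critical leaves. By Theorem~\ref{dendrite},
the bounds of Kiwi and of Blokh and Levin are attained in all degrees.

\item Wandering triangles were first constructed by Blokh and Oversteegen
\cite{BO1,BO2}. Blokh, Curry and Oversteegen \cite{BCO} showed that they
occur for a dense set of cubic critical portraits, and Buff, Canela and
Roesch \cite{BCR} obtained them from limits of postcritically finite cubic
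polynomials. We know of no earlier example with eventual valence at least
four, or with two grand orbits of wandering branch points.

\item We take from \cite{BO2,BCR} the strategy of postponing, by successive
perturbations, the moment at which a branch point meets a critical point.
The new step, Lemma~\ref{exchange}, does this for any number of polygons of
any size. Lemma~\ref{rot} adapts the classical Sturmian sets (see
\cite{BS}), and obtaining indifferent cycles from them by letting an escape
rate tend to zero goes back to Levin \cite{Le}. Subsection~\ref{insert} is
a variant of Douady's tuning of angles \cite{Do}.

\item Taking $e=d-1$ and $V'\neq\emptyset$, we get wandering branch points
for polynomials all of whose critical points escape. Thus in Theorems
1.1(3) and 7.4 of the arXiv version of \cite{BCLOS}, escaping critical
points have to be counted along with the weakly recurrent ones. This does
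not affect \eqref{II}, which counts them: the critical points supplied by
\cite[Theorem 7.2]{BCLOS} either escape or lie in wandering components.
\end{enumerate}

Here is the idea of the construction. A polygon in the disk loses a vertex
whenever one of its images has a critical chord as an edge. So a $v$-gon
which ends up as a periodic leaf keeps $v-2$ critical chords busy. If a
family of such polygons with list $V$ has $\|V\|$ chords at its disposal,
one chord is left over. We show that after an arbitrarily small
perturbation the spare chord takes over from any one of the others, and
does so at an arbitrarily late time. The released chord becomes the new
spare. Repeating this, we push all collapses to infinity.

\section{Preliminaries}

\subsection{Portraits, itineraries and codes}
Let $\T=\mathbb R/\mathbb Z$ and $\si_d(t)=dt$. We write $\si$ when the
degree is clear. A \emph{chord} is a two-point subset of $\T$, and it is
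\emph{critical} if its $\si$-image is a point. A \emph{portrait} $\Ta$ of
degree $d$ is a set of $d-1$ critical chords with pairwise disjoint convex
hulls. Their images are the \emph{critical values} of $\Ta$.

Two angles which are not endpoints of these chords are in the same
\emph{region} if no chord of $\Ta$ separates them. There are $d$ regions,
each a finite union of open arcs of total length $1/d$. The map $\si$ sends
a region $L$ bijectively, preserving cyclic order, onto the circle minus
the images of the chords adjacent to $L$. For such a chord $c$, the map
$\si|_{L\cup c}$ weakly preserves cyclic order and identifies only the two
points of $c$.

An angle is \emph{regular} if its orbit avoids the chords of $\Ta$. Its
\emph{itinerary} is then the sequence of regions that it visits. A
\emph{bundle} is a non-empty finite set of regular angles with a common
itinerary, and a \emph{leaf} is a bundle with two elements. A bundle is
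\emph{aperiodic} if its itinerary is not eventually periodic. The portrait
is \emph{admissible} if its critical values are regular and have infinite
orbits. In this case all rational angles are regular.

If two leaves cross, they lie in the same region, and so their images cross
too. Hence bundles with different itineraries are unlinked.

Let $T$ be a bundle and $\ga$ a chord with $0\notin\ga$. Suppose that
$\ga\in\Ta$, or that $\ga$ is a rational leaf and $T$ is aperiodic. Then
each $\si^nT$ lies in one of the two arcs of $\T\setminus\ga$. The
\emph{$\ga$-code} of $T$ is the sequence whose $n$-th term is $0$ if this
arc contains the angle $0$, and is $1$ otherwise.

\begin{lem}\label{dense}
If $\bigcup_n\si^nT$ is dense in $\T$, then the $\ga$-code of $T$ is not
eventually periodic.
\end{lem}

\begin{proof}
The code has infinitely many ones. It also has arbitrarily long runs of
zeros, since the images of $T$ come arbitrarily close to the fixed angle
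$0$.
\end{proof}

\subsection{External rays}
From now on polynomials are monic and centered. The \emph{level} of a point
is the value of the Green function $G=G_P$, and $R_t$ is the external ray
of argument $t$. A ray is \emph{smooth} if it meets no iterated preimage of
an escaping critical point. A smooth periodic ray lands at a repelling or
parabolic point. We need three further facts.

\begin{thm}[{\cite{LP}; see \cite[Theorem 6.4]{BCLOS}}]\label{LPthm}
Let $z$ be a repelling or parabolic periodic point, and let $A(z)$ be the
non-empty set of arguments of the rays, smooth or not, that land at $z$.
Either $A(z)$ is finite and consists of periodic angles, or it is infinite
and contains no periodic angle. In the second case $\{z\}$ is a component
of $K_P$, and $A(z)$ contains the argument of a ray through an escaping
critical point of an iterate of $P$.
\end{thm}

\begin{lem}[{\cite{DH}, \cite[Appendix B]{GM}}]\label{stab}
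Suppose that a smooth rational ray of $P$ lands at a point whose orbit
contains no critical point and falls on a repelling cycle. Then for
polynomials near $P$ the ray with the same argument is smooth and lands at
the continuation of that point. The closed ray, parametrized by level,
depends continuously on the polynomial, uniformly in the spherical metric.
\end{lem}

\begin{thm}[{\cite[Section 3]{Ki05}, \cite[Chapter 2]{Ki97}}]\label{kiwi}
Let $\Ta$ be an admissible portrait of degree $d$, and let $\rho_c>0$ be
given for each $c\in\Ta$. There is a polynomial of degree $d$ with simple
critical points $\zeta_c$ of levels $\rho_c$ such that the two rays with
arguments in $c$ run smoothly from infinity to $\zeta_c$. Its rays with
regular arguments are smooth and land. Two of them land at the same point
if and only if their arguments have the same itinerary.
\end{thm}

For general portraits Kiwi requires that $d^n\rho_c>\rho_{c'}$ whenever
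$\si^n(c)\subset c'$ with $n\ge1$. For admissible portraits this condition
is empty.

\section{The tools: portraits near the Chebyshev portrait}

\subsection{The family}
Fix $D\ge2$, and set $\si=\si_D$ and $\da=1/(8D^2)$. For
$x\in(-\da,\da)^{D-1}$ consider the portrait with chords and critical
values
\[
c_j=\Big\{\frac{j/2+x_j}{D},\ \frac{-j/2+x_j}{D}\Big\},\qquad
u_j=\frac j2+x_j\qquad(1\le j\le D-1).
\]
The \emph{end regions} $L_0$ and $L_{D-1}$ are arcs of length $1/D$ whose
midpoints are within $\da/D$ of $0$ and of $1/2$ respectively. For
$0<j<D-1$, the region $L_j$ lies between $c_j$ and $c_{j+1}$. Distinct
endpoints of chords are more than $1/(4D)$ apart.

Suppose that $D\ge3$. Let $I^+=[\da,\frac12-\da]$, $I^-=-I^+$ and
$I=I^+\cup I^-$. Define
\[
\psi(\pm t)=\mp\frac{1-t}{D}\quad(t\in I^+),\qquad
\phi(t)=\frac tD\quad(|t|\le 1/D).
\]
These are contracting inverse branches of $\si$ which do not depend on $x$.
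For every $x$ we have $\psi(I)\subset I\cap L_1$ and
$\phi\psi(I)\subset I\cap L_0$. The map $\psi$ sends $I^\pm$ into $I^\mp$
and interchanges the endpoints of
\[
\ell_*=\Big\{\frac1{D+1},\,-\frac1{D+1}\Big\}.
\]
For $r\ge1$, let $\ell'_r=\psi^r\phi(\ell_*)$, and let
$\ell_r=\{t,-t\}\subset I$ be the symmetric chord invariant under the
contraction $\phi\psi^r$. For every $x$, all these chords are leaves. The
leaves $\ell_r$ are periodic and pairwise disjoint, and $\ell_r$ has
itinerary $(L_0L_1^r)^\infty$. The points of $\ell'_r$ first reach $\ell_*$
after exactly $r+1$ steps.

We call the $c_j$ and the $\ell_r$ \emph{test chords}. Each test chord
separates $(-\da,\da)$ from $(\frac12-\da,\frac12+\da)$ and is unlinked
with $\ell_*$.

\subsection{Rotational chords}

\begin{lem}\label{rot}
Let $D\ge2$ and $1\le j\le D-1$. For every large prime $q$ there is
$x_j\in(-\da,\da)$ such that, whatever the other parameters are, $u_j$ is
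regular, has an infinite orbit, and has a periodic itinerary of minimal
period $q$.
\end{lem}

We call a chord chosen in this way \emph{rotational}.

\begin{proof}
Let $u=j/2\in\{0,\frac12\}$ and $o=\si(u)$. The angle $o\in\{0,\frac12\}$
is fixed. We can write $c_j=\{o\pm w+x_j/D\}$, where
$\frac1{2D}\le w\le\frac12-\frac1{2D}$ and $\si(o\pm w)=u$.

Fix an irrational $\omega\in(0,1)$, and let $S(y)=y+\omega \bmod 1$ on
$[0,1)$. Put $\kappa=-1$ on $[0,1-\omega)$ and $\kappa=1$ on
$[1-\omega,1)$, and define
\[
F(y)=Dw\sum_{n\ge0}\kappa(S^ny)\,D^{-q(n+1)} .
\]
Two points keep their order under $S$ until $\kappa$ distinguishes them,
which eventually happens. Hence $F$ is strictly increasing. Also
$|F|\le Dw/(D^q-1)<\da$ for large $q$. Set $x_j=F(\omega)$.

Let $y=S^n(0)$ with $n\ge1$, and let $t=u+F(y)$. Since
$D^qF(y)=Dw\kappa(y)+F(Sy)$, we have
\[
\si^{q-1}(t)=o+\kappa(y)w+F(Sy)/D,\qquad \si^q(t)=u+F(Sy).
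\]
If $\kappa(y)=1$, then $Sy<\omega$, and $\si^{q-1}(t)$ lies just before the
endpoint $o+w+x_j/D$ of $c_j$. If $\kappa(y)=-1$, then $Sy>\omega$, and
$\si^{q-1}(t)$ lies just after the other endpoint. In both cases it is in
the region adjacent to $c_j$ on the side of $o$. For $0\le i\le q-2$ and
large $q$, the distance from $\si^i(t)$ to $\si^i(u)$ is at most
$D^{q-1}w/(D^q-1)<(\frac12-\da)/D$. So $\si^i(t)$ is in the end region
containing $\si^i(u)$.

Thus $u_j=u+F(S(0))$ is regular, has an infinite orbit, and its itinerary
has period $q$. \emph{The itinerary is not constant.} Otherwise $u=o$ and
$c_j$ is adjacent to the end region containing $o$. If $o=0$, this means
that $j=1$, so $u=\frac12$. If $o=\frac12$, then $D$ is odd and $j=D-1$, so
$u=0$. Both cases contradict $u=o$.
\end{proof}

\subsection{Wandering polygons}

\begin{thm}\label{comb}
Let $\A\subset\{1,\dots,D-1\}$, and fix the parameters $x_j$ with
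$j\notin\A$ arbitrarily. Let $V=(v_1,\dots,v_m)$ be a list with
$\|V\|\le|\A|$. Then there are parameters $x_j$, $j\in\A$, and aperiodic
bundles $T_1,\dots,T_m$ with $|T_i|=v_i$ such that:
\begin{enumerate}
\item for $j\in\A$, the angle $u_j$ is regular and has a dense orbit;
\item for every test chord $\ga$, the $\ga$-codes of the bundles
$\si^nT_i$ $(n\ge0,\ 1\le i\le m)$ are pairwise distinct.
\end{enumerate}
\end{thm}

If $V$ is empty, generic parameters satisfy (1). So we assume that
$m\ge1$, which forces $D\ge3$.

By a \emph{polygon} we mean a tuple $T=(t_1,\dots,t_v)$ of angles, indexed
modulo $v$, having lifts with $t_1\le\dots\le t_v\le t_1+1$. Vertices may
coincide. The $l$-th \emph{edge} is the pair $(t_l,t_{l+1})$. We also write
$T$ for the set of vertices.

\begin{dfn}
A polygon $T$ is \emph{terminating} for $x$ if $\si^NT=\ell_*$ for some
$N$, and for each $n\ge0$ one of the following holds:
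\begin{itemize}
\item $\si^nT$ lies in a region;
\item for some $j\in\A$, the set $\si^nT$ consists of both endpoints of
$c_j$ and of points of a single region adjacent to $c_j$.
\end{itemize}
In the second case we say that $T$ \emph{uses} $c_j$ at time $n$.
\end{dfn}

All images of a terminating polygon are polygons. If $T$ uses $c_j$ at time
$n$, then $\si^nT$ has at least three points, since its image is not a
point. So there is exactly one $l$ with
$\{\si^nt_l,\si^nt_{l+1}\}=c_j$, and we say that the $l$-th edge uses
$c_j$. The region in the definition contains the angles just before
$\si^nt_l$ and those just after $\si^nt_{l+1}$.

An edge \emph{collapses} if its ends have the same $\si^n$-image for some
$n\ge0$. The least such $n$ is its \emph{collapse time}. Exactly $v-2$
edges of a terminating polygon collapse. An edge with collapse time
$n\ge1$ uses a chord at time $n-1$, and there are no other uses.

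\begin{dfn}
A \emph{state} is a tuple $(x,T_1,\dots,T_m)$ in which $T_i$ is a
terminating polygon for $x$ with $v_i$ vertices, and no chord is used twice
(by one polygon or by two). An unused chord $c_j$ with $j\in\A$ is
\emph{free}.
\end{dfn}

States exist: take $T_i=(\alpha,\dots,\alpha,\beta)$, where
$\ell_*=\{\alpha,\beta\}$. Every state has a free chord, because
$\sum(v_i-2)<|\A|$. The images of the $T_i$ form a finite set disjoint from
a free chord. Hence a small change in the parameter of a free chord gives a
state again.

\begin{lem}[Exchange Lemma]\label{exchange}
Suppose we are given a state, a collapsing edge of one of its polygons $T$,
a non-empty open arc $O$, and an integer $n_0$. Arbitrarily close to this
state there is a state in which the other polygons are unchanged and $T$ is
replaced by a polygon $T'$ such that:
\begin{enumerate}
\item the given edge does not collapse, and the chord that it used, if any,
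is free;
\item the other collapsing edges keep their collapse times, and the one new
collapsing edge has collapse time greater than $n_0$;
\item $\si^nT'$ meets $O$ for some $n>n_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c_f$ be a free chord.

\emph{We first move $c_f$ so that its critical value lies on a leaf which
ends up in $\ell_*$.} An orbit that meets some $\ell'_r$ is finite. So we
can choose $r$ such that $\ell'_r$ is disjoint from the orbits of all $u_j$
with $j\ne f$. The iterated preimages of any angle are dense. Hence
arbitrarily close to $u_f$ there is an angle $\ta$ whose orbit meets $O$
and for which $\si^{N_1}\ta\in\ell'_r$ with some $N_1\ge1$. Change $x_f$ so
that $u_f=\ta$.

Suppose that $1\le n\le N_1$ and that $\si^n\ta$ belongs to a leaf $\ell$
with $\si^{N_1-n}\ell=\ell'_r$. By the choice of $r$, the leaf $\ell$
contains no $u_j$ with $j\neq f$. It does not contain $\ta$, because its
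points reach $\ell_*$ sooner than $\ta$ does. So $\ell$ contains no
critical value, and its preimage consists of $D$ leaves, one in each
region. One of them contains $\si^{n-1}\ta$. By descending induction, $\ta$
belongs to a leaf $\{\ta,\ta+\eta\}$ which is mapped onto $\ell'_r$.

This leaf lies in an end region, so we may take
$0<|\eta|<\frac1{2D}+2\da<\frac14$. Write $c_f=\{p^+,p^-\}$ with
$p^\pm\in I^\pm$, and set
\[
\Delta=\{p^+,\ p^++\eta/D,\ p^-\}.
\]
The point $p^++\eta/D$ is within $1/(4D)$ of $p^+$. Therefore it lies in
$I^+$ and in a region adjacent to $c_f$. We have
$\si\Delta=\{\ta,\ta+\eta\}$.

\emph{Next we perturb $T=(t_1,\dots,t_v)$ so that it is mapped onto
$\Delta$.} Let $\si^NT=\ell_*=\{\alpha,\beta\}$. Let $l_0$ be the index of
the given edge, and choose the notation so that
$\si^Nt_{l_0}=\si^Nt_{l_0+1}=\alpha$. For large $M$ of a suitable parity,
\[
\psi^M(\Delta)=\{\alpha+\xi^-,\ \alpha+\xi^+,\ \beta+\xi^0\},\qquad
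\xi^-<\xi^+,
\]
where $|\xi^\pm|,|\xi^0|\le D^{-M}$. The indices $l$ with
$\si^Nt_l=\alpha$ form a cyclic interval. Put $\xi_l=\xi^-$ on the part of
this interval ending with $l_0$, and $\xi_l=\xi^+$ on the part beginning
with $l_0+1$. Put $\xi_l=\xi^0$ for all other $l$. Then
\begin{equation}\label{mono}
\xi_{l_0}<\xi_{l_0+1},\qquad
\xi_l=\xi_{l+1}\ \text{ for every other collapsing edge } l .
\end{equation}
Define $T'$ by $t'_l=t_l+D^{-N}\xi_l$. By \eqref{mono}, it is a polygon for
large $M$. Whenever the $l$-th edge of $T$ uses $c_j$ at time $n$, rotate
$c_j$ by the angle
\[
D^{n-N}(\xi_l+\xi_{l+1})/2 .
\]
This is consistent because no chord is used twice. All other chords,
including $c_f$, stay in place. The whole perturbation tends to zero as
$M\to\infty$.

\emph{We check that the result is a state for large $M$.} Let $n<N$. If
$\si^nT$ lies in a region, then so does $\si^nT'$. Suppose instead that the
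$l$-th edge of $T$ uses $c_j$ at time $n$. The vertices of $\si^nT$ that
coincide with $\si^nt_l$ are joined to it by collapsed edges preceding the
$l$-th one. By \eqref{mono}, after the perturbation they lie at or just
before $\si^nt'_l$. In the same way, the vertices that coincide with
$\si^nt_{l+1}$ move to points at or just after $\si^nt'_{l+1}$. The
remaining vertices stay in their region. There are two cases.
\begin{itemize}
\item If $l\ne l_0$, the new chord $c_j$ is $\{\si^nt'_l,\si^nt'_{l+1}\}$,
and $T'$ uses it at time $n$.
\item If $l=l_0$, the endpoints of the new chord $c_j$ lie just after
$\si^nt'_l$ and just before $\si^nt'_{l+1}$, so $\si^nT'$ lies in a region.
\end{itemize}

For $N\le n<N+M$ we have $\si^nT'=\psi^{N+M-n}(\Delta)\subset L_1$. At time
$N+M$ the image is $\Delta$, and $T'$ uses $c_f$. The later images are
those of the leaf $\{\ta,\ta+\eta\}$. They form a finite family independent
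of $M$, so they still lie in regions. The other polygons have finite orbits
and meet none of the rotated chords, so they remain terminating with the
same uses. Thus we have a state.

At time $N+M$ the given edge joins the two points of $\Delta\cap I^+$, and
these are mapped onto a leaf. This proves (1). By \eqref{mono}, the other
collapsing edges of $T$ are merely rotated, and the new collapse time is
$N+M+1$. This proves (2) for large $M$. Finally, $\ta\in\si^{N+M+1}T'$,
which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comb}]
Let $X$ be the closure of the set of states in
$(-\da,\da)^{\A}\times\prod_i\T^{v_i}$. It is a non-empty locally compact
space. Consider the following countable family of open conditions, in which
$O$ runs over the open arcs with rational ends and $n,n'\ge0$.
\begin{enumerate}
\item[(a)] $T_i$ has $v_i$ distinct vertices, and $\si^nT_i$ lies in a
region.
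\item[(b)] For a given $j\in\A$, the angle $\si^nu_j$ lies in a region, and
the orbit of $u_j$ meets $O$.
\item[(c)] Some image of $T_i$ meets $O$.
\item[(d)] For a given test chord $\ga$ and given $i\ne i'$, there is
$r\ge0$ such that $\ga$ separates a point of $\si^{n+r}T_i$ from a point of
$\si^{n'+r}T_{i'}$.
\end{enumerate}

\emph{Each of these conditions is dense in $X$.} It suffices to approximate
a given state by a state which satisfies the condition.

For (a), apply Lemma~\ref{exchange} to the $v_i-2$ collapsing edges of
$T_i$ in turn, with $n_0=n+1$. Afterwards all collapse times of $T_i$
exceed $n+1$. For (b), make $c_j$ free by Lemma~\ref{exchange} if it is
not, and then vary $x_j$. The point $\si^nu_j$ is an endpoint of a chord
for only finitely many values of $x_j$, and the orbit of $u_j$ meets $O$
for an open dense set of values. Condition (c) is part (3) of the lemma.
For (d), apply the lemma to $T_i$, taking for $O$ a small arc around $0$ or
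$\frac12$ which $\ga$ separates from $\ell_*$. If $n_0$ is large, then
$\si^{n+r}T_i$ meets $O$ at a time when $\si^{n'+r}T_{i'}=\ell_*$.

By Baire's theorem some point of $X$ satisfies all the conditions. By (a)
the $T_i$ are bundles with $|T_i|=v_i$, and (b) gives (1). By (c) and
Lemma~\ref{dense}, the $c_1$-code of $T_i$ is not eventually periodic. So
$T_i$ is aperiodic, and its codes with respect to all test chords are
defined. By Lemma~\ref{dense} again, different images of one $T_i$ have
different codes. For $i\ne i'$ the codes differ by (d).
\end{proof}

\section{From the disk to the plane}\label{plane}

\subsection{The limit polynomial}
Let $\Ta$ be an admissible portrait of degree $d$, and let $\E\subset\Ta$
be any subset. We call its elements \emph{escaping chords}. For $0<\e<1$,
let $P_\e$ be given by Theorem~\ref{kiwi} with $\rho_c=1$ for $c\in\E$ and
$\rho_c=\e$ for $c\notin\E$. Since the critical levels are bounded, the
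family $P_\e$ is bounded \cite{BH}. Let $P$ be its limit along a sequence
$\e\to0$. We will pass to subsequences without changing the notation.

The Green functions converge locally uniformly. So $P$ has exactly $|\E|$
escaping critical points counted with multiplicity, all of level $1$. Let
$c\in\E$. Above level $1$, the two rays with arguments in $c$ are lifts of
the ray from infinity to the critical value, which has level $d$. These
lifts converge uniformly. Hence the same two rays of $P$ end at the
limiting critical point. If $r$ chords of $\E$ gave the same critical
point, then $2r$ rays would end at a point of local degree $r+1$, so $r=1$.

It follows that the ray $R_t$ of $P$ is smooth whenever the orbit of $t$
avoids the escaping chords. On each compact range of positive levels, such
a ray is the uniform limit of the corresponding rays of $P_\e$. Let $E(t)$
be the component of $K_P$ on which it accumulates. Then
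$P(E(t))=E(\si t)$.

Let $T$ be a bundle. The rays of $P_\e$ with arguments in $T$ land at one
point. So the parts of these closed rays of level at most $\rho$ form a
continuum $Z_\e(\rho)$. We will need only countably many bundles, and we
may assume for each of them that $Z_\e(1)$ has a Hausdorff limit $Z$. For
$0<\rho\le1$, the set $Z\cap\{G\le\rho\}$ is the limit of $Z_\e(\rho)$ and
hence is a continuum. Therefore the nested intersection
\[
Q(T)=Z\cap K_P
\]
is a continuum. It contains the limit sets of the rays $R_t$, $t\in T$.

\begin{lem}\label{basic}
The following claims hold.
\begin{enumerate}
\item If regular angles $t,t'$ have the same itinerary, then $E(t)=E(t')$.
\item If they have different $c$-codes for some $c\in\E$, then
$E(t)\ne E(t')$.
\item If $c\notin\E$ and $\si(c)=\{u\}$, then the critical value of $P$
corresponding to $c$ lies in $Q(\{u\})$.
\end{enumerate}
\end{lem}

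\begin{proof}
(1) The continuum $Q(\{t,t'\})\subset K_P$ meets both components.

(2) The two rays of $c$, followed down to their critical point, cut the
plane in two. They are disjoint from $K_P$ and from all smooth rays. For
some $n$ they separate $E(\si^nt)$ from $E(\si^nt')$.

(3) For $P_\e$ this critical value is the point of level $d\e$ on $R_u$.
\end{proof}

\subsection{Wandering continua}
Call a rational leaf $\ga$ with $0\notin\ga$ \emph{stable} if
Lemma~\ref{stab} applies to both of its rays for $P$. These rays land
together for $P_\e$, so they also land at a common point $z_\ga$ for $P$.
Together with $z_\ga$ they form the \emph{cut} of $\ga$. We label its two
sides by $0$ and $1$, as we did the arcs of $\T\setminus\ga$.

\begin{lem}\label{sides}
Let $T$ be an aperiodic bundle and $\ga$ a stable leaf. If $z\in Q(T)$ and
the orbit of $z$ avoids $z_\ga$, then the sequence of sides of the cut
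visited by this orbit is the $\ga$-code of $T$.
\end{lem}

\begin{proof}
The point $P^n(z)$ is not on the cut. It is a limit of points on closed
rays of $P_\e$ with arguments in $\si^nT$. By Theorem~\ref{kiwi}, these
closed rays miss the cut of $\ga$ for $P_\e$, so they lie on the side given
by the code. The cuts converge uniformly as closed curves in the sphere,
and the claim follows.
\end{proof}

\begin{lem}\label{wander}
Let $T_1,\dots,T_m$ be aperiodic bundles. Suppose that there are infinitely
many pairwise disjoint periodic leaves $\ga$ for each of which the
$\ga$-codes of the bundles $\si^nT_i$ are pairwise distinct. Then the
continua $Q(T_i)$ lie in $J_P$, all their images are pairwise disjoint, and
$\eval(Q(T_i))\ge|T_i|$.
\end{lem}

\begin{proof}
There are finitely many parabolic points, and finitely many periodic rays
land at any one point. So all but finitely many of the given leaves are
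stable, and there are infinitely many distinct points $z_\ga$.

Suppose that $P^n(z)=P^{n'}(z')$ with $z\in Q(T_i)$ and
$z'\in Q(T_{i'})$. The orbits of $z$ and $z'$ contain only finitely many
periodic points, so we can choose a stable $\ga$ such that they avoid
$z_\ga$. By Lemma~\ref{sides}, the bundles $\si^nT_i$ and $\si^{n'}T_{i'}$
have the same $\ga$-code. Hence $(i,n)=(i',n')$.

Bounded Fatou components are eventually periodic and do not meet the cuts.
If one of them met $Q(T_i)$, Lemma~\ref{sides} would give $T_i$ an
eventually periodic code, contrary to the assumption. Finally,
$P^n(Q(T_i))$ contains the limit sets of the $|T_i|$ rays with arguments in
$\si^nT_i$.
\end{proof}

\subsection{Cycles}

\begin{lem}\label{cycles}
Let $u$ be a regular angle with an infinite orbit whose itinerary is
periodic of prime minimal period $q$. Then $Q(\{u\})$ contains a periodic
point which is either non-repelling, or repelling with no periodic ray
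landing at it. Angles with different primes $q$ give different cycles.
\end{lem}

\begin{proof}
By Theorem~\ref{kiwi}, the infinitely many rays of $P_\e$ with arguments
$\si^{nq}u$ land at one point $z_\e$, which has period $q$. By
Theorem~\ref{LPthm}, no periodic ray lands at $z_\e$. We may assume that
$z_\e\to z$. Then $z\in Q(\{u\})$ and $P^q(z)=z$.

If $z$ is repelling, then $z_\e$ is its continuation. A periodic ray
landing at $z$ would be smooth, and by Lemma~\ref{stab} it would land at
$z_\e$ for $P_\e$. So there is no such ray.

\emph{It remains to show that the cycle of $z$ determines $q$.} Either $z$
has period $q$, or it is fixed. In the second case the whole cycle of
$z_\e$ tends to $z$. So the multiplicity of $z$ as a fixed point is greater
for $P^q$ than for $P$. This is possible only if the multiplier $\mu$ of
$z$ satisfies $\mu^q=1\neq\mu$, that is, only if $\mu$ has order $q$.
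\end{proof}

\section{Main theorem for connected Julia sets}\label{conn}

We show that a pattern with $e=0$ which satisfies (i)--(iv) is realized.
Here $b=0$, the list $V'$ is empty, and $k\le1$.

The case $k=0$ is classical. For $a=0$ take a Chebyshev polynomial. For
$1\le a\le d-1$, Tischler's classification \cite{Ti} gives a polynomial of
degree $d$ with exactly $a$ distinct critical points, all of them fixed. It
has $N_{FC}=a$, and $N_{co}=0$ by \eqref{I}.

Let $k=1$. Appending entries equal to $3$, extend $V_1$ to a list $V$ with
$a+\|V\|=d-1$. Take $D=d$. By Lemma~\ref{rot}, make $a$ of the chords
rotational, with distinct primes. Apply Theorem~\ref{comb} to $V$ and to
the set $\A$ of the remaining indices. The resulting portrait is
admissible. Let $P$ be the polynomial of Section~\ref{plane} with
$\E=\emptyset$.

The set $J_P$ is connected, so $N_{irr}=0$, and Lemma~\ref{cycles} gives
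$N_{FC}\ge a$. By Lemma~\ref{wander}, applied with the leaves $\ell_r$, the
continua $Q(T_i)$ form a wandering collection with
$\eval(Q(T_i))\ge v_i$. Now \eqref{I} yields
\[
d-1=a+\|V\|\le N_{FC}+1+\sum_i\big(\eval(Q(T_i))-2\big)\le d-1 .
\]
Hence $N_{FC}=a$ and $\eval(Q(T_i))=v_i$ for all $i$. Discarding the
continua that correspond to the appended entries, we see that $P$ realizes
the pattern.

\begin{proof}[Proof of Theorem~\ref{dendrite}]
The necessity is contained in \eqref{I}. For the sufficiency take the
polynomial $P$ just constructed, with $a=0$ and $V_1=(v_1,\dots,v_m)$. Then
$N_{FC}=0$, so all cycles are repelling and $K_P=J_P$. Every critical value
lies in some $Q(\{u_j\})$, where $u_j$ has a dense orbit. By
Lemmas~\ref{dense} and \ref{wander}, this continuum is wandering. Thus no
critical point is preperiodic, and all pullbacks of $\ell_*$ are stable
leaves. Their landing points $z_\ga$ are all the iterated preimages of
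$z_{\ell_*}$, so they are dense in $J_P$.

\emph{We show that if a continuum $X\subset J_P$ contains a critical point
and $P^p(X)\subset X$ for some $p\ge1$, then $X=J_P$.} The compact set
$Y=\bigcup_{i=0}^{p-1}P^i(X)$ contains the orbit of a critical value lying
in some $Q(\{u_j\})$. Suppose that $z_\ga\notin Y$ for a pullback $\ga$ of
$\ell_*$. Then each $P^i(X)$ lies on one side of the cut of $\ga$. By
Lemma~\ref{sides}, the $\ga$-code of $u_j$ is periodic, contradicting
Lemma~\ref{dense}. Hence $Y=J_P$. So some $P^i(X)$ has interior in $J_P$.
All its sufficiently high images then equal $J_P$, and infinitely many of
them are contained in $X$.

Thus $P$ is non-renormalizable. Kozlovski and van Strien
\cite[Theorem 1.1]{KS} proved that a connected Julia set is locally
connected if the polynomial is at most finitely renormalizable and has no
indifferent cycles. So $J_P$ is a dendrite. In a locally connected
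polynomial Julia set every wandering continuum is a point \cite{BL}.
Therefore the $Q(T_i)$ are points, and their sufficiently high images are
non-precritical and have valences $v_i$.
\end{proof}

\section{Main theorem for disconnected Julia sets}

To produce several cycles of components, we insert portraits into one
another.

\subsection{Inserting portraits at periodic angles}\label{insert}
Let $\Ta_0,\dots,\Ta_k$ be admissible portraits of degrees $D_0,\dots,D_k$,
and let $d-1=\sum_{s=0}^k(D_s-1)$. Identify $\T$ with $[0,1)$ and write
$\si_0=\si_{D_0}$. Let $\tau_1,\dots,\tau_k$ be $\si_0$-periodic angles
with distinct prime periods $p_1,\dots,p_k$. Define
\[
\nu(y)=\lfloor D_0y\rfloor+\sum_{s:\ \tau_s<y}(D_s-1),\qquad
h(y)=\sum_{n\ge0}\nu(\si_0^ny)\,d^{-n-1}.
\]
The function $\nu$ is non-decreasing and takes values in
$\{0,\dots,d-1\}$. The map $\si_0$ is increasing and expanding on each of
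its level sets, and no sequence $\nu(\si_0^ny)$ is eventually equal to
$d-1$. Hence $h\colon[0,1)\to[0,1)$ is strictly increasing, and
$\si_dh=h\si_0$.

The intervals $H(y)=[h(y),h(y+)]$ are pairwise disjoint. If $y$ is in the
cycle of $\tau_s$, then the base $d$ digits of $h(y+)$ are those of $h(y)$,
increased by $D_s-1$ at the times $n$ when $\si_0^ny=\tau_s$. For
$y\in[0,1)$ with standard base $D_s$ digits $y_0y_1\dots$, set
\[
g_s(y)=h(\tau_s)+\sum_{r\ge0}y_r\,d^{-rp_s-1}.
\]
Then $g_s$ is strictly increasing, $g_s(0)=h(\tau_s)$ and
$g_s(1-)=h(\tau_s+)$. Comparing digits, we see that
$\si_d^{p_s}g_s=g_s\si_{D_s}$ and that the closure $C_s$ of $g_s([0,1))$
satisfies
\begin{equation}\label{inH}
\si_d^n(C_s)\subset H(\si_0^n\tau_s)\qquad(n\ge0).
\end{equation}

\begin{lem}\label{tune}
The set $\Ta=h(\Ta_0)\cup g_1(\Ta_1)\cup\dots\cup g_k(\Ta_k)$ is an
admissible portrait of degree $d$, and the following claims hold.
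\begin{enumerate}
\item The maps $h$ and $g_s$ send regular angles to regular angles. Two
regular angles have the same itinerary if and only if their images do.
\item The $h(\ga)$-code of $h(T)$ is the $\ga$-code of $T$. The
$g_s(\ga)$-code of $g_s(T)$ is obtained from the $\ga$-code of $T$ by
inserting $p_s-1$ zeros after each term.
\item The two ends of any complementary interval of $C_s$ in $H(\tau_s)$
form a leaf.
\end{enumerate}
\end{lem}

\begin{proof}
The endpoints of each chord of $\Ta$ differ only in their first digit, so
the chord is critical. The chords of $g_s(\Ta_s)$ have their endpoints in
the interior of $H(\tau_s)$. These are the only endpoints of chords of
$\Ta$ in the intervals $H(\si_0^n\tau_s)$. As $h$ and $g_s$ are increasing,
the $d-1$ chords are pairwise unlinked.

For the same reasons, two points $h(y),h(y')$ are separated by a chord of
$\Ta$ exactly when $y,y'$ are separated by a chord of $\Ta_0$. The
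corresponding statement holds for $g_s$ and $\Ta_s$. By \eqref{inH}, at
times not divisible by $p_s$ the image of $C_s$ lies in an interval which
is disjoint from $H(\tau_s)$ and contains no endpoints of chords. This
proves (1) and (2). It also shows that the critical values of $\Ta$ are
regular and have infinite orbits.

The ends in (3) are $g_s(y-)$ and $g_s(y)$, where $y\in(0,1)$ has a finite
base $D_s$ expansion. They are rational, hence regular. At times divisible
by $p_s$, their images are the ends of another such interval or the ends of
$H(\tau_s)$. No chord of $\Ta$ separates them then, nor at any other time.
\end{proof}

\subsection{Realization}
Consider a pattern with $e\ge1$ which satisfies (i)--(iii).

For $1\le s\le k$, let $D_s=\|V_s\|+1$. Apply Theorem~\ref{comb} in degree
$D_s$ to the list $V_s$, with $\A$ consisting of all indices. We get an
admissible portrait $\Ta_s$ and bundles $T^s_i$.

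Let $D_0=d-\sum_s\|V_s\|$. By (i) and (iii),
\[
D_0-1-a-b\ \ge\ \max(e-b,\ \|V'\|),
\]
and $e-b\ge0$ by (ii). In degree $D_0$, make $a+b$ chords rotational, with
distinct primes, and from now on let $\A$ be the set of the remaining
indices. If $V'$ is non-empty, append entries equal to $3$ so that
$\|V'\|=|\A|$. The extra continua can be discarded at the end.
Theorem~\ref{comb}, applied to $V'$, gives an admissible portrait $\Ta_0$
and bundles $T^0_i$. Select $b$ rotational chords and $e-b$ chords with
indices in $\A$, and let $c$ be one of these $e$ chords.

The angles whose $\si_0$-orbits meet both arcs of $\T\setminus c$ form a
non-empty open set without fixed angles. For every large prime $p$ this set
contains an angle of period $p$. Choose such angles $\tau_1,\dots,\tau_k$
with distinct prime periods $p_1,\dots,p_k$. Form the portrait $\Ta$ of
Lemma~\ref{tune}, and let $\E$ consist of the $h$-images of the selected
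chords. Let $P$ be the polynomial of Section~\ref{plane}. It has exactly
$e$ escaping critical points.

\smallskip
\noindent\textbf{Claim A.} \emph{All rays with arguments in $C_s$
accumulate on one component $E_s$ of $K_P$, and $E_s$ has period $p_s$.}
\smallskip

\noindent\emph{Proof of Claim A.} By \eqref{inH}, these rays are smooth.
Fix $\rho>0$, and for $t\in C_s$ let $U(t)$ be the component of
$\{G<\rho\}$ which $R_t$ enters. The function $U$ is locally constant on
$C_s$. By Lemmas~\ref{tune}(3) and \ref{basic}(1), it takes equal values at
the two ends of every complementary interval of $C_s$ in $H(\tau_s)$. So it
extends to a locally constant function on $H(\tau_s)$ and is therefore
constant. As $\rho$ is arbitrary, all the rays accumulate on one component
$E_s$, and $P^{p_s}(E_s)=E_s$. The $h(c)$-code of $h(\tau_s)\in C_s$ is not
constant. Hence $P(E_s)\ne E_s$ by Lemma~\ref{basic}(2). \hfill\qed

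\smallskip
\emph{We now find the wandering collection.} Let $1\le s\le k$. By
Lemma~\ref{tune}(1), the sets $g_s(T^s_i)$ are aperiodic bundles. Let
$\ell_r$ be one of the periodic test leaves in degree $D_s$. By
Lemma~\ref{tune}(2), the $g_s(\ell_r)$-code of $g_s(T^s_i)$ has infinitely
many ones, all at times divisible by $p_s$. So two shifts of such codes can
coincide only if the amounts of shift are congruent modulo $p_s$. By
Theorem~\ref{comb}(2), the codes of the bundles $\si_d^ng_s(T_i^s)$ are
then pairwise distinct. Lemma~\ref{wander} gives a wandering collection of
continua $Q(g_s(T^s_i))\subset E_s$ whose eventual valences are at least
the entries of $V_s$. The $E_s$ have distinct periods, so $N_{co}\ge k$.

The $h(c)$-codes of the bundles $\si_d^nh(T^0_i)$ are pairwise distinct. By
Lemma~\ref{basic}, the rays of $h(T^0_i)$ accumulate on a single component
$Q'_i$ of $K_P$, and all images of these components are distinct. Being
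wandering, they have no interior and are components of $J_P$. Their
eventual valences are at least the entries of $V'$.

\smallskip
\emph{Next we count the cycles.} Below, $u_j$ denotes a critical value of
$\Ta_0$. Lemma~\ref{cycles} applies to $h(u_j)$ for each of the $a+b$
rotational chords. Therefore
\begin{equation}\label{lower}
N_{FC}+N_{irr}\ge a+b .
\end{equation}
For $j\in\A$, the $h(c)$-code of $h(u_j)$ is not eventually periodic by
Lemma~\ref{dense}, so the component $E(h(u_j))$ is wandering.

Consider a cycle counted by $N_{irr}$. By Theorem~\ref{LPthm}, the argument
of some ray through an escaping critical value is also the argument of a
ray landing at this cycle. Such a critical value has level $d$ and lies on
just one ray, the smooth ray $R_{h(u_j)}$, where $c_j$ is a selected chord.
So $R_{h(u_j)}$ lands at the cycle, and $j\notin\A$ by the previous
paragraph. Distinct cycles give distinct indices $j$. Hence
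$N_{irr}\le b$, and $N_{FC}\ge a$ by \eqref{lower}.

\smallskip
\emph{Finally we show that all these estimates are equalities.}
Lemma~\ref{basic}(3) locates the non-escaping critical values.
\begin{itemize}
\item Those coming from $\Ta_s$, $s\ge1$, lie in the periodic component
$P(E_s)$.
\item Those coming from the $a$ unselected rotational chords lie in
periodic components, by Lemma~\ref{cycles}.
\item Those coming from $\A$ lie in wandering components.
\end{itemize}
Consequently
\[
n_{per}\le a+\sum_{s=1}^k\|V_s\|,\qquad n_{wan}+n_{esc}\le b+|\A| .
\]
Compare the first of these bounds with \eqref{I}. It follows that
$N_{FC}=a$, that $N_{co}=k$, and that the eventual valences in $E_s$ are
exactly the entries of $V_s$. Then $N_{irr}=b$ by \eqref{lower}. If $V'$ is
non-empty, then $|\A|=\|V'\|$, and the second bound together with
\eqref{II} shows that the eventual valences of the $Q'_i$ are exactly the
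entries of $V'$. Thus $P$ realizes the pattern.

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
The sufficiency was proved in Section~\ref{conn} for $e=0$ and above for
$e\ge1$. Conversely, let $P$ realize the pattern. Condition (i) follows
from \eqref{I} and $n_{per}\le d-1-e$. Condition (ii) is \eqref{II} for the
empty collection, and (iii) is the sum of \eqref{I} and \eqref{II}. If
$e=0$, then $J_P$ is connected, which gives (iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{optimal}]
For $\lambda=0$ the inequality is Theorem~\ref{known}. If $\lambda=1$, then
$J_P$ is disconnected, so $n_{per}\le d-2$ and the inequality follows from
\eqref{I}. For the converse, take $e=0$ if $b=0$, $V'$ is empty and
$k\le1$. Otherwise take $e=\max(1,b)$. In both cases the assumed inequality
implies (i)--(iv).
\end{proof}

\end{document}
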